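\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\PP}{{\mathcal{P}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Rad}{Rad}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{defis}[lem]{Definitions}
\newtheorem{exem}[lem]{Example}

\begin{document}
\title[Classification of reversible graphs]{The classification question for reversible graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to conjugacy, the time-reversing involutions of the suspension flows of irreducible
shifts of finite type. Every such involution comes from a graph $E$ with a symmetry that reverses
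its edges. The symmetry turns $I-A_E$ into a symmetric bilinear form with a distinguished linear
functional, and we prove that the stable isomorphism class of this pair is a complete invariant. We
draw two conclusions about the sign of $\det(I-A_E)$, which is the datum at issue in the
classification question for Leavitt path algebras. First, it lifts to an integer invariant, a
signature, which separates all the iterated Cuntz splices. Second, when the symmetry has no fixed
points, it can be read from a quadratic form on $K_0$.
\end{abstract}

\maketitle

\section*{Introduction}

All graphs considered here are finite and directed, and $K$ is a field. We write $A_E$ for the
incidence matrix of a graph $E$, and $L_K(E)$ for its Leavitt path algebra. Abrams, \'Anh, Louly
and Pardo \cite{AALP} asked whether a purely infinite simple unital Leavitt path algebra is
determined by its $K_0$ group and the class of the identity. They approached this Classification
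Question by changing the graph in ways that preserve the algebra. The reach of such changes was
later found \cite{ALPS} to be governed by Franks' classification of irreducible shifts of finite
type up to flow equivalence \cite{F}. That classification involves one datum besides $K_0$, the
sign of $\det(I-A_E)$. The Cuntz splice reverses this sign, and two splices cancel.

In this article we prove the counterpart of Franks' theorem for flows with a time reversal. These
are presented by graphs with an edge-reversing symmetry, such as undirected graphs, their
non-backtracking graphs, and train tracks. In Section \ref{lattices} we classify certain marked
lattices up to stable isomorphism. In Section \ref{general} we attach a marked lattice $\M(E)$ to
a reversible graph $E$, and follow it through two changes of the graph. Section \ref{irreducible}
contains the main result, Theorem \ref{main}: \emph{two irreducible reversible graphs are
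equivariantly flow equivalent if and only if their marked lattices are stably isomorphic, if and
only if their spaces of unoriented trajectories are homeomorphic}. We also find the range of the
invariant, and the equivalence turns out to be decidable. When $K_0$ is finite, the invariant
consists of a quadratic function on $K_0$, an integer $\sigma$, a rational number $\kappa$, and the
presence or absence of fixed points. In Section \ref{graphs} we show that the sign of the
determinant is $(-1)^{\sigma/2}$, and that every one of these flows has infinitely many
non-conjugate time reversals. In Section \ref{algebras} we return to Leavitt path algebras, and
answer the Classification Question affirmatively for a class of reversible graphs. We do not decide
that question in general.

Here is the closest earlier work. Kim, Lee and Park \cite{KLP} represented time reversals of shifts
of finite type by matrices and computed their zeta functions. Ryu \cite{R} gave an equivariant
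version of Williams' decomposition theorem, of which Lemma \ref{partitions} below is a variant, and
defined a conjugacy invariant called the flip signature. That invariant comes from the eventual
kernel of $A_E$, whereas $\sigma$ comes from $I-A_E$ and survives time changes. Free actions of
finite groups that \emph{preserve} the direction of time were classified up to flow equivalence by
Boyle and Sullivan \cite{BS}, using matrix equivalence over group rings. We know of no earlier
classification in the time-reversing case. We use the cross-section argument of Parry and Sullivan
\cite{PS}, and the method, due to Franks and Boyle \cite{F,B}, of realizing matrix operations by
flow equivalences.

We now fix terminology; for paths, cycles and exits we follow \cite{AALP}. A graph
$E=(E^0,E^1,r,s)$ is \emph{irreducible} if it is strongly connected and has a cycle with an exit.
By \cite{AA}, this says that $E$ has no sources and $L_K(E)$ is purely infinite simple. In that case
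$K_0(L_K(E))\cong\coker(I-A_E^t)$, a group we abbreviate to $K_0(E)$.

Let $X_E$ be the space of bi-infinite paths $(x_i)_{i\in\Z}$, with the shift $(Tx)_i=x_{i+1}$. Its
suspension $Y_E$ is the quotient of $X_E\times\R$ by the relation $(x,t+1)\sim(Tx,t)$. We write the
flow on $Y_E$ as $p\mapsto p+t$, and define $\theta:Y_E\to\R/\Z$ by $\theta[x,t]=t$. The fibres of
$\theta$ are totally disconnected. So for any homeomorphism $h:Y_E\to Y_F$, lifting
$\theta h(p+t)-\theta h(p)$ to $\R$ gives a continuous function $\alpha$, strictly monotone in $t$,
with
\begin{equation}\label{cocycle}
h(p+t)=h(p)+\alpha(p,t),\qquad \alpha(p,0)=0.
\end{equation}
We call $h$ a \emph{flow equivalence} if $\alpha$ is increasing in $t$. A \emph{time reversal} of
$Y_E$ is an involutive homeomorphism for which $\alpha$ is decreasing in $t$.

\begin{theor}[{\cite{PS,F,ALPS}}]\label{franks}
Let $E$ and $F$ be irreducible graphs.
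\begin{enumerate}
\item $Y_E$ and $Y_F$ are flow equivalent if and only if $K_0(E)\cong K_0(F)$ and
$\det(I-A_E)=\det(I-A_F)$.
\item If the determinants agree and $(K_0(E),[1])\cong(K_0(F),[1])$, then $L_K(E)\cong L_K(F)$.
\end{enumerate}
\end{theor}

\begin{defis}
A \emph{reversible graph} is a graph $E$ with involutions $x\mapsto\bar x$ of $E^0$ and $E^1$ such
that $s(\bar e)=\overline{r(e)}$. For a path $\mu=e_1\cdots e_k$ we put
$\bar\mu=\bar e_k\cdots\bar e_1$. A vertex or edge $x$ is \emph{fixed} if $\bar x=x$, and $E$ is
\emph{free} if it has no fixed vertices or edges. The formulas
$$(\varphi x)_i=\overline{x_{-1-i}},\qquad \rho_E[x,t]=[\varphi x,-t]$$
define an involution $\varphi$ of $X_E$ with $\varphi T=T^{-1}\varphi$, and a time reversal
$\rho_E$ of $Y_E$. We write $E\sim F$ if some flow equivalence $h:Y_E\to Y_F$ satisfies
$h\rho_E=\rho_Fh$.
\end{defis}

The fixed points of $\rho_E$ are the bi-infinite palindromes, centred at a fixed vertex or a fixed
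edge. Hence an irreducible $E$ is free exactly when $\rho_E$ has no fixed points.

\section{Marked lattices}\label{lattices}

This section is purely algebraic. Its main result, Proposition \ref{stable}, refines the stable
classification of lattices by their discriminant forms \cite{W,DM}, and the gluing argument in its
proof is classical. Invariants of the same kind occur in the classification of highly connected
manifolds; see \cite{CN}.

\begin{defis}
A \emph{marked lattice} $\M=(\Lambda,Q,m)$ consists of a finitely generated free abelian group
$\Lambda$, an integral symmetric bilinear form $Q$, and a homomorphism $m:\Lambda\to\Z$, the
\emph{marking}, with $m(x)\equiv Q(x,x)\pmod 2$. Isomorphisms must preserve both $Q$ and $m$. The
signature of $Q$ is denoted $\sigma$. We put
$$\langle\pm1\rangle=(\Z,\pm xy,x),\qquad
H=\left(\Z^2,\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right),0\right),\qquad
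H'=\langle1\rangle\oplus\langle-1\rangle.$$
We call $\M_1$ and $\M_2$ \emph{stably isomorphic}, written $\M_1\approx\M_2$, in either of two
cases: both markings are zero and $\M_1\oplus H^k\cong\M_2\oplus H^l$ for some $k,l$; or both are
nonzero and $\M_1\oplus H'^k\cong\M_2\oplus H'^l$ for some $k,l$.

Suppose that $Q$ is nondegenerate, and let $\Lambda^\sharp\subseteq\Lambda\otimes\Q$ be the dual
lattice. Then $m=Q(w,\cdot)$ for a unique $w\in\Lambda^\sharp$. We define
$$\kappa=Q(w,w)\in\Q,\qquad
q:\Lambda^\sharp/\Lambda\to\Q/\Z,\quad q(x)=\tfrac12\bigl(Q(x,x)-m(x)\bigr).$$
A marked lattice is \emph{neutral} if it is unimodular and $\sigma=\kappa=0$.
\end{defis}

\begin{lem}\label{neutral}
Let $U$ be neutral. Then $\M\oplus U\approx\M$, provided that the marking of $\M$ is nonzero or
that of $U$ is zero.
\end{lem}
\begin{proof}
An even unimodular lattice of signature zero is a sum of copies of $H$ \cite[Chapter II]{MH}. This
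settles the case where both markings vanish. It remains to show that
$U\oplus H'\cong H'^{k+1}$, where $2k$ is the rank of $U$.

The vector $w$ of $U\oplus H'$ is primitive and has $Q(w,w)=0$. Choose $x$ with $Q(w,x)=1$. Then
$Q(x,x)$ is odd, and after adding a multiple of $w$ to $x$ it equals $1$. Now $x$ and $x-w$ span a
copy of $H'$. Its orthogonal complement is unimodular, with zero marking and signature zero. Thus
$U\oplus H'\cong H'\oplus H^k$. The same holds with $H'^k$ in place of $U$.
\end{proof}

Now let $Q$ be arbitrary. Let $\nu$ be the rank of its radical $\Rad Q$, and write
$m(\Rad Q)=d\Z$ with $d\geq0$; note that $d$ is even. Put $\tilde d=\mathrm{lcm}(8,2d)$, so that
$\tilde d=0$ when $d=0$. Every complement $\Lambda_0$ of $\Rad Q$ is a nondegenerate marked
lattice.

\begin{defi}
$\Theta$ is the set of pairs (isomorphism class of $q$, $\kappa$ modulo $\tilde d$) obtained from
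the complements of $\Rad Q$.
\end{defi}

Changing the complement keeps the form, and adds to the marking $d\,Q(y,\cdot)$, where
$y\in\Lambda_0^\sharp$ is arbitrary. The effect is
\begin{equation}\label{change}
q\mapsto q-\tfrac d2\,Q(y,\cdot),\qquad
\kappa\mapsto\kappa+2d\bigl(m(y)+\tfrac d2\,Q(y,y)\bigr).
\end{equation}
For $y\in\Lambda_0$ this alters neither $q$ nor $\kappa$ modulo $\tilde d$. So $\Theta$ is computed
by letting $y$ run over the finite group $\Lambda_0^\sharp/\Lambda_0$, and it is unchanged by adding
$H$ or $H'$. When $d=0$, it is the single pair $(q,\kappa)$.

\begin{prop}\label{stable}
Two marked lattices are stably isomorphic if and only if their markings are both zero or both
nonzero, and they have the same $\nu$, $d$, $\sigma$ and $\Theta$.
\end{prop}
\begin{proof}
Necessity is now clear. Conversely, the two marked radicals are isomorphic. Choose complements
$\M_i=(\Lambda_i,Q_i,m_i)$, $i=1,2$, with $\kappa_1\equiv\kappa_2$ modulo $\tilde d$ and with an
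isomorphism $\psi$ from $q_1$ to $q_2$.

We may assume that $\kappa_1=\kappa_2$. Indeed, if $d>0$, add two copies of $H'$ to the first
lattice, with standard bases $a,b$ and $a',b'$. Apply (\ref{change}) with
$y=j(a+b)+\epsilon a'$, where $j\in\Z$ and $\epsilon\in\{0,1\}$. This adds
$4dj+2d\epsilon(1+d/2)$ to $\kappa_1$, and every multiple of $\tilde d$ has that form.

Give
$$U=\{(x,y)\in\Lambda_1^\sharp\oplus\Lambda_2^\sharp\mid\psi[x]=[y]\}$$
the form $Q_1-Q_2$ and the marking $m_1-m_2$. Modulo $\Z$ we have $Q(x,x')=q(x+x')-q(x)-q(x')$ and
$m(x)=q(-x)-q(x)$, so the form and the marking are integral on $U$. The parity condition is the
equation $q_1=q_2\psi$. The index of $\Lambda_1\oplus\Lambda_2$ in $U$ is
$|\det Q_1|=|\det Q_2|$, so $U$ is unimodular. Since $\sigma_1=\sigma_2$ and $\kappa_1=\kappa_2$,
it is neutral.

In $\Gamma=U\oplus\M_2$, both the form and the marking vanish on
$P=\{(0,u,u)\mid u\in\Lambda_2\}$. The product of $(x,y,z)$ with $(0,u,u)$ is $Q_2(z-y,u)$. Hence
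$P^\perp=\Lambda_1\oplus P$, and $\Gamma\to\mathrm{Hom}(P,\Z)$ is onto. Choose $P'\subseteq\Gamma$
mapping isomorphically onto $\mathrm{Hom}(P,\Z)$. Then $U'=P+P'$ is unimodular, and its orthogonal
complement is isomorphic to $P^\perp/P\cong\M_1$. Thus $U\oplus\M_2\cong U'\oplus\M_1$, and $U'$ is
neutral because $\sigma$ and $\kappa$ are additive. If the original markings are zero, so are those
of $U$ and $U'$. Restoring the radicals and applying Lemma \ref{neutral} finishes the proof.
\end{proof}

\section{Equivalences: general results}\label{general}

We next define the invariant, and compute how it responds to two changes of the graph. The first
change will give its invariance, and the second its completeness.

\begin{defi}
Let $E$ be a reversible graph with $f$ fixed vertices. On $\Z^{E^0}$ define
$$Q(v,\bar w)=\delta_{v,w}-A_E(v,w),\qquad
m(v)=\delta_{v,\bar v}+|\{e\in s^{-1}(v)\mid\bar e=e\}|,$$
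and put $\M(E)=(\Z^{E^0},Q,m)\oplus\langle-1\rangle^f$.
\end{defi}

Reversal matches the edges $v\to\bar w$ with the edges $w\to\bar v$. So $Q$ is symmetric and
$m(v)\equiv Q(v,v)\pmod2$. Thus $\M(E)$ is a marked lattice of even rank, whose marking is zero
exactly when $E$ is free. If $J$ is the permutation matrix of $v\mapsto\bar v$, then
$Q=(I-A_E)J=J(I-A_E^t)$. For irreducible $E$ this gives $\coker Q\cong K_0(E)$.

The number $\kappa$ has a dynamical meaning. Suppose that $f=0$ and $\det(I-A_E)\neq0$. Then
$\kappa$ is the value at $z=1$ of the rational function $m^tJ(I-zA_E)^{-1}m$. Its Taylor
coefficients count the paths from one fixed edge to another, and these are the halves of symmetric
closed orbits.

\begin{defi}
Let $D\subseteq E^0$ satisfy $\bar D=D$, and suppose that no cycle lies entirely in $D$. The
\emph{contraction} $E/D$ has vertex set $E^0\setminus D$. Its edges are the paths of positive
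length in $E$ with endpoints outside $D$ and all other vertices in $D$, reversed by
$\mu\mapsto\bar\mu$.
\end{defi}

\begin{theor}\label{contraction}
If $E$ is irreducible, then $E\sim E/D$ and $\M(E)\approx\M(E/D)$.
\end{theor}
\begin{proof}
Every bi-infinite path in $E$ factors uniquely into edges of $E/D$. Running through each factor at
constant speed gives $E\sim E/D$. In particular $E/D$, which is irreducible, is free exactly when
$E$ is.

For $v\notin D$ and any $w$, let $p(v,w)$ count the paths of positive length from $v$ to $w$ whose
interior vertices lie in $D$. Put $\hat v=v+\sum_{u\in D}p(v,u)u$. Then
$$Q(\hat v,\bar w)=\begin{cases}0&\text{if }w\in D,\\ \delta_{v,w}-p(v,w)&\text{if }w\notin D.
\end{cases}$$
So $\Z^{E^0}$ is the orthogonal sum of $\Z^D$ and the span of the $\hat v$, and the latter carries
the form of $E/D$. A fixed edge of $E/D$ is a fixed edge of $E$, or a path $\mu\bar\mu$ with
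$r(\mu)$ fixed, or a path $\mu e\bar\mu$ with $e$ fixed. Hence $m(\hat v)$ is the marking of $v$ in
$E/D$. We conclude that
\begin{equation}\label{split}
\M(E)\cong\M(E/D)\oplus U,\qquad U=(\Z^D,Q,m)\oplus\langle-1\rangle^{f_D},
\end{equation}
where $f_D$ counts the fixed vertices in $D$.

Contracting in stages, we may assume that $D=\{u,\bar u\}$. If $u=\bar u$, then $U=H'$. Otherwise,
as $D$ carries no cycle, we may assume that there is no edge $u\to\bar u$. Then $Q(u,u)=m(u)=0$ and
$Q(u,\bar u)=1$. So $U$ is unimodular of signature zero. The vector representing its marking is
orthogonal to $u$, hence a multiple of $u$, which gives $\kappa=0$. Lemma \ref{neutral} now applies.
\end{proof}

We write $\sim_c$ for the equivalence relation on irreducible reversible graphs generated by
contractions and isomorphisms.

\begin{exem}\label{basic}
(1) A graph is a contraction of any of its symmetric subdivisions. If we halve every edge of $E$
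and contract the old vertices, we get the dual graph $\widehat E$, whose vertices and edges are the
paths of lengths one and two. So $E\sim_c\widehat E$.

(2) Replace a fixed vertex $v$ by a path $v^-\to v\to v^+$, where $v^-$ receives the old incoming
edges, $v^+$ emits the old outgoing edges, and $\overline{v^-}=v^+$. Contracting $\{v^-,v^+\}$
returns $E$, while contracting $\{v\}$ removes a fixed vertex. So $E\sim_cF$ for some $F$ without
fixed vertices.
\end{exem}

Our second change is a symmetric form of the inverse of the shift construction of
\cite[Section 2]{AALP}.

\begin{defi}
Let $E$ have no fixed vertices, and let $e:v\to w$ be an edge which is neither fixed nor a loop.
The \emph{shift of $E$ along $e$} is the reversible graph $E[e]$ with vertex set $E^0$, whose edges
are the paths in $E$ of the forms
$$g,\quad eg,\quad g\bar e,\quad eg\bar e\qquad(g\in E^1\setminus\{e,\bar e\}).$$
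\end{defi}

\begin{theor}\label{shift}
$E\sim E[e]$. Moreover $\M(E[e])\cong\M(E)$, by the map which sends $v$ to $v+w$ and fixes the
other vertices.
\end{theor}
\begin{proof}
None of $ee$, $\bar e\bar e$, $e\bar e$, $\bar ee$ is a path. So a bi-infinite path factors
uniquely into edges of $E[e]$: cut it everywhere except just after $e$ and just before $\bar e$.
This gives $E\sim E[e]$.

Let $\varepsilon_{x,y}$ denote the matrix units. Put $V=I+\varepsilon_{v,w}$ and
$C=\varepsilon_{v,\bar w}+\varepsilon_{\bar w,v}$. Counting the four kinds of edges gives
$A_{E[e]}J=V(A_EJ-C)V^t$. Since $w\neq v$ and $w\neq\bar w$, we have $VCV^t=C$ and $VJV^t=J+C$. Hence
$$J-A_{E[e]}J=V(J-A_EJ)V^t.$$
The fixed edges of $E[e]$ are the $g$ and the $eg\bar e$ with $g$ fixed. So $m(v)$ increases by
$m(w)$, and the other values of $m$ are unchanged.
\end{proof}

Note that the shift removes only $e$ and $\bar e$. For every edge $g:w\to u$ it keeps $g$ and
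creates a non-fixed edge $eg:v\to u$.

\section{The irreducible case}\label{irreducible}

We first show that contractions generate all equivalences. A \emph{flip system} $(X,T,\varphi)$
will mean an infinite irreducible shift of finite type with a continuous involution $\varphi$ such
that $\varphi T=T^{-1}\varphi$.

Let $\PP$ be a partition of $X$ into nonempty clopen sets. The \emph{name} of $x$ is the sequence of
members of $\PP$ containing the points $T^ix$. We call $\PP$ \emph{Markov} if names separate points
and if, whenever $x$ and $y$ lie in the same member, some point has the name of $x$ at times
$i\leq0$ and that of $y$ at times $i\geq0$. Then $X$ is the path space of the graph $E(\PP)$ with
vertex set $\PP$ and one edge $P\to P'$ whenever $TP\cap P'\neq\emptyset$. If $\PP$ is
\emph{symmetric}, meaning $\varphi\PP=\PP$, then $E(\PP)$ is a reversible graph presenting
$(X,T,\varphi)$. We write $\PP\leq\PP'$ when $\PP'$ refines $\PP$, and put
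$\PP^{[k]}=\bigvee_{|i|\leq k}T^i\PP$. For any $\PP$ whose names separate points,
$(\PP\vee\varphi\PP)^{[k]}$ is symmetric and Markov when $k$ is large.

\begin{lem}\label{partitions}
Irreducible reversible graphs $E$ and $F$ with conjugate flip systems satisfy $E\sim_cF$.
\end{lem}
\begin{proof}
The partition of $X_E$ by $(x_{-1},x_0)$ is symmetric and Markov, and its graph is the dual of
$\widehat E$. By Example \ref{basic}, it suffices to prove $E(\PP)\sim_cE(\PP')$ for symmetric
Markov partitions $\PP,\PP'$ of one flip system.

Suppose first that $\PP\leq\PP'\leq\PP^{[1]}$. Let $\mathcal E=\PP\vee T^{-1}\PP$, which is Markov.
The subset $X\times\{0,\frac12\}$ of the suspension is a flip system under the time $\frac12$ map.
Partition its two levels by $\PP'$ and $\mathcal E$ respectively. This partition is symmetric, and
each entry of a name is determined by its two neighbours. As $\PP'$ and $\mathcal E$ are Markov, so
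is this partition. Its graph is bipartite, and contracting one part or the other gives $E(\PP')$ or
$E(\mathcal E)$. The latter reversible graph does not depend on $\PP'$, so
$E(\PP')\sim_cE(\PP)$.

Suppose next that $\PP\leq\PP'\leq\PP^{[k]}$, and put $\PP_j=\PP'\vee\PP^{[j]}$. Let $x,y$ lie in
the same member of $\PP_j$, and join the past of $x$ to the future of $y$ using $\PP'$. The
resulting point has the $\PP$-name of $x$ at times $i\leq j$, and that of $y$ at times $i\geq-j$.
So $\PP_j$ is Markov. Since $\PP_j\leq\PP_{j+1}\leq\PP_j^{[1]}$, the first case connects
$\PP_0=\PP'$ to $\PP_k=\PP^{[k]}$. It connects $\PP$ to $\PP^{[k]}$ in the same way.

In general $\PP\leq\PP'^{[l]}\leq\PP^{[k]}$ for suitable $l$ and $k$, and we apply the second case
twice.
\end{proof}

\begin{prop}\label{generate}
If $E$ and $F$ are irreducible and $E\sim F$, then $E\sim_cF$.
\end{prop}
\begin{proof}
We may assume that $F$ has no fixed vertices. Let $h:Y_F\to Y_E$ be an equivariant flow
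equivalence, with $\alpha$ as in (\ref{cocycle}). Choose $\ell$ with $\alpha([y,0],1)>2/\ell$ for
all $y\in X_F$. The set $\Sigma=\theta^{-1}(\frac1\ell\Z/\Z)\subseteq Y_E$ is the flip system of
the graph obtained by cutting every edge of $E$ into $\ell$ pieces.

As $\varphi$ acts freely on the Cantor set $X_F$, there is a clopen set $W$ with
$X_F=W\sqcup\varphi W$. As $W$ is zero-dimensional, there is a continuous
$\tau:W\to(-1/\ell,1/\ell)$ such that
$$j(y)=h[y,0]+\tau(y)\in\Sigma.$$
Extend $\tau$ by $\tau(\varphi y)=-\tau(y)$. Then $j:X_F\to\Sigma$ is continuous and equivariant.
By the choice of $\ell$, it is injective and preserves the order of points along each orbit. So it
conjugates $T$ to the first return map of $j(X_F)$.

The compact set $j(X_F)$ is open in $\Sigma$. For suppose that $z_k\to j(y)$ in $\Sigma$. Then
$h^{-1}(z_k-\tau(y))=[y_k,t_k]$ with $y_k\to y$ and $t_k\to0$. So $j(y_k)=z_k+s_k$, where
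$$s_k=\tau(y_k)-\tau(y)-\alpha([y_k,0],t_k)\to0.$$
Since $s_k\in\frac1\ell\Z$, eventually $z_k=j(y_k)$.

Choose a symmetric Markov partition $\PP$ of $\Sigma$ for which $j(X_F)$ is a union of members, and
let $D$ consist of the other members. Every orbit meets $j(X_F)$, so $D$ carries no cycle. The flip
systems of $E(\PP)/D$ and $F$ are conjugate. Lemma \ref{partitions} and Example \ref{basic} give
$F\sim_cE(\PP)/D\sim_cE(\PP)\sim_cE$.
\end{proof}

Nothing is lost by studying time reversals through reversible graphs.

\begin{prop}\label{all}
Let $E$ be an irreducible graph and $\rho$ any time reversal of $Y_E$. There are an irreducible
reversible graph $F$ and a flow equivalence $Y_F\to Y_E$ carrying $\rho_F$ to $\rho$.
\end{prop}
\begin{proof}
The map $\theta'=\theta-\theta\rho$ satisfies $\theta'\rho=-\theta'$, and its lift along each orbit
is an increasing bijection of $\R$. Reparametrize the flow so that $\theta'$ has unit speed. Then
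$Y_E$ becomes the suspension of the zero-dimensional compact set $\Sigma=\theta'^{-1}(0)$, and
$\rho$ is induced by $\rho|_\Sigma$. By the Parry--Sullivan theorem (see
\cite[Theorem 4.1]{BCE}), $\Sigma$ and $X_E$ have conjugate first return maps on clopen sets met
with bounded gaps by every orbit. So $\Sigma$ is an infinite irreducible shift of finite type. Take
$F=E(\PP)$ for a symmetric Markov partition $\PP$ of $\Sigma$.
\end{proof}

We turn to completeness. An isomorphism of marked lattices need not respect the nonnegativity of
incidence matrices, so we work with bases for which nonnegativity is automatic.

\begin{defis}
Let $\M=(\Lambda,Q,m)$ have even rank $n$, and put $N=-Q$. A vector $x\in\Lambda$ is
\emph{positive} if it is primitive, $N(x,x)>m(x)$, and either $m(x)>0$ or $m=0$. An ordered basis
$\mathbf x=(x_1,\dots,x_n)$ is \emph{positive} if its members are positive and $N(x_i,x_j)>0$ for
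all $i,j$.

A positive basis determines an irreducible reversible graph $E(\mathbf x)$, unique up to
isomorphism. The vertices are $1,\dots,n$, with $\overline{2i-1}=2i$. There are
$N(x_i,x_j)+\delta_{i,\bar\jmath}$ edges from $i$ to $\bar\jmath$, and exactly $m(x_i)$ of the edges
from $i$ to $\bar\imath$ are fixed. Thus $\M(E(\mathbf x))\cong\M$.
\end{defis}

Adding one member of a positive basis to another gives a positive basis. Any two distinct vertices
of $E(\mathbf x)$ are joined by a non-fixed edge, so by Theorem \ref{shift} the new graph is
equivalent to the old one. Also, a basis containing a positive vector $x$ becomes positive when a
large multiple of $x$ is added to each of its other members.

\begin{lem}\label{bases}
If $N$ is positive definite on some three-dimensional subspace, then
$E(\mathbf x)\sim E(\mathbf y)$ for all positive bases $\mathbf x,\mathbf y$ of $\M$.
\end{lem}
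\begin{proof}
Note that $n\geq4$. Call two positive bases equivalent if their graphs are.

\medskip

{\bf Step 1.} Suppose that $x_k=y_k$, and that $\mathbf x$ and $\mathbf y$ have the same
orientation. Every basis of $\Lambda/\Z x_k$ lifts to a positive basis with $x_k$ in position $k$.
Two such lifts are equivalent, because adding nonnegative multiples of $x_k$ to their members makes
them equal. The bases of $\Lambda/\Z x_k$ induced by $\mathbf x$ and $\mathbf y$ differ by an
element of $SL_{n-1}(\Z)$, hence by elementary additions and their inverses. Each addition can be
performed on a positive lift. So $\mathbf x$ and $\mathbf y$ are equivalent.

\medskip

{\bf Step 2.} By Step 1, permuting three members cyclically gives an equivalent basis. Exchanging
$x_1$ and $x_2$ gives an isomorphic graph. So the order of a basis is immaterial, and by Step 1
again, positive bases with a common member are equivalent. Thus each positive vector $x$ determines
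an equivalence class $[x]$.

\medskip

{\bf Step 3.} Let $x,y$ be positive with $N(x,y)>0$. We claim that $[x]=[y]$. Choose coordinates in
which $x,y\in\Z^2\times0$. Let $\Omega$ be the open cone of real vectors $z$ with $N(z,z)>0$, and
with $m(z)>0$ if $m\neq0$. Any nonempty open subcone of $\Omega$ contains an integer point $c$ with
$c_3\neq0$. For large $M$ it then contains
$$z=M|c_3|\,c+(0,0,0,1,0,\dots,0).$$
The third and fourth coordinates of $z$ are coprime, and $z$ is positive for large $M$.

Apply this to the subcone where $N(x,\cdot)>0$ and $N(y,\cdot)>0$, which contains $x$. The pair
$x,z$ extends to a basis, and adding large multiples of $x$ to the remaining members makes this
basis positive. So $[x]=[z]$, and likewise $[y]=[z]$.

\medskip

{\bf Step 4.} Let $x,y$ be any positive vectors. By hypothesis there is a real vector $u$
orthogonal to both, with $N(u,u)>0$ and $m(u)\geq0$. For large $M$, the vectors $z=x+Mu$ and
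$z'=y+Mu$ lie in $\Omega$, and $N(x,z)$, $N(z,z')$, $N(z',y)$ are positive. By the construction in
Step 3 we can replace $z$ and $z'$ by positive vectors with nearby directions. Then
$[x]=[z]=[z']=[y]$.
\end{proof}

\begin{lem}\label{positive}
Let $E$ be an irreducible reversible graph without fixed vertices. Suppose that it has a cycle $c$
such that $c$ and $\bar c$ share no vertex and do not cover $E^0$. Then $E\sim E(\mathbf x)$ for
some positive basis $\mathbf x$ of $\M(E)$.
\end{lem}
\begin{proof}
Let $n_F(v,w)$ count the non-fixed edges $v\to w$ in a graph $F$. Let $\mathcal G$ consist of the
graphs $F$ obtained from $E$ by shifts and satisfying $n_F\geq n_E$. Fixed edges are never removed,
so each such $F$ contains a copy of $E$. Call a set of pairs of vertices \emph{abundant} if, for
every $M$, some $F\in\mathcal G$ has $n_F\geq M$ on the whole set.

There is a nonempty abundant set. Exchanging $c$ and $\bar c$ if necessary, choose an edge $e$ from
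a vertex $v$ outside $c\cup\bar c$ to a vertex of $c$, and write $c=g_1\cdots g_k$ starting there.
Shift along $e$, then along $eg_1$, then along $eg_1g_2$, and so on. No edge with source on $c$ is
ever removed. After each full turn the pair $e,\bar e$ has been replaced, so we are back in
$\mathcal G$. Moreover an exit $g$ of $c$ has produced an additional non-fixed edge $v\to r(g)$.

Choose a maximal abundant set, and write $v\Rightarrow w$ for its members. Then $v\Rightarrow w$
implies $\bar w\Rightarrow\bar v$, and maximality gives two rules for $v\neq w$.
\begin{enumerate}
\item[(a)] If $v\Rightarrow w$, and either $w\Rightarrow u$ or $E$ has an edge $w\to u$, then
$v\Rightarrow u$.
\item[(b)] If $E$ has a non-fixed edge $v\to w$, and either $w\Rightarrow w$ or $v\Rightarrow v$,
then $v\Rightarrow w$.
\end{enumerate}
For (a), start with $n_F\geq3M+\max n_E$ on the abundant set, and shift $M$ times along edges
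$v\to w$. For (b), when $w$ has two loops, each shift along an edge $v\to w$ increases $n_F(v,w)$
and decreases nothing. The other case of (b) is the mirror image.

Some pair $v\Rightarrow w$ has $v\neq w$. Indeed, if $w\Rightarrow w$, we apply (b) to an edge
entering $\{w,\bar w\}$ from outside. For any such pair we claim that
$S=\{u\mid v\Rightarrow u\}$ is all of $E^0$.

Let $\mu$ be a shortest path in $E$ from $w$ to $v$. By (a) its vertices, including $v$, lie in
$S$. By (a) and (b), an edge of $E$ can leave $S$ only if it is a fixed edge $v\to\bar v$. So if
the claim fails, then such an edge exists and $\bar v\notin S$. Let $u$ be the source of the last
edge of $\mu$. Then $u\neq v,\bar v$, so (b) gives $u\Rightarrow v$, and (a) gives
$u\Rightarrow\bar v$. That is, $v\Rightarrow\bar u$. The path $\bar\mu$ avoids $v$, because $\mu$
lies in $S$. Following it from $\bar u$ to $\bar w$, and then using $\bar w\Rightarrow\bar v$, we
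get $v\Rightarrow\bar v$ from (a). This contradiction proves the claim.

By symmetry $u\Rightarrow\bar v$ for every $u$, so the claim applies to every $u\neq\bar v$. Taking
$u\neq v,\bar v$, we get $u\Rightarrow v$ and so $\bar v\Rightarrow\bar u$. Thus the claim applies
to $\bar v$ as well, and some $F\in\mathcal G$ has $n_F\geq2$ everywhere. Its vertices satisfy
$N(v,w)>0$ and $N(v,v)>m(v)\geq0$. If $m\neq0$, choose $w$ with $m(w)>0$, and use shifts to add $w$
to every other vertex. The vertex basis is now positive, and Theorem \ref{shift} gives the result.
\end{proof}

We can now prove the classification theorem. We attribute the invariants of $\M(E)$ to $E$ itself.

\begin{theor}\label{main}
For irreducible reversible graphs $E$ and $F$, the following are equivalent.
\begin{enumerate}
\item $E\sim F$.
\item The spaces $Y_E/\rho_E$ and $Y_F/\rho_F$ are homeomorphic.
\item $E\sim_cF$.
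\item $\M(E)\approx\M(F)$.
\item Both graphs are free or neither is, and they have the same $\nu$, $d$, $\sigma$ and $\Theta$.
\end{enumerate}
In particular, these conditions are decidable. Every marked lattice of even rank is stably
isomorphic to $\M(E)$ for some irreducible reversible graph $E$.
\end{theor}
\begin{proof}
Proposition \ref{generate} and Theorem \ref{contraction} give (1)$\Rightarrow$(3)$\Rightarrow$(4),
and Proposition \ref{stable} gives (4)$\Leftrightarrow$(5). Condition (5) is a finite computation.

Assume (4). By Example \ref{basic} we may suppose that there are no fixed vertices. Let $\lambda>1$
be the Perron eigenvalue of $A_E$. A $\varphi$-invariant orbit of period dividing $p$ is determined
by a path of length at most $p/2+1$, up to two choices. So $O(p\lambda^{p/2})$ points lie on such
orbits, whereas $\limsup_p\mathrm{tr}(A_E^p)/\lambda^p>0$. Hence some periodic orbit is disjoint
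from its image under $\varphi$. Passing to the dual graph a large even number of times, we arrange
that $E$ satisfies the hypothesis of Lemma \ref{positive}. We do the same for $F$.

That hypothesis survives the following subdivisions. If $E$ is free, halve an edge and its reverse;
by (\ref{split}), this adds $H$ to $\M(E)$. Otherwise, cut a fixed edge into three, with middle edge
$u\to\bar u$. This adds $H'$, with standard basis $u+\bar u,\,u$. So we may assume that
$\M(E)\cong\M(F)$, and that this lattice has three summands $H$ or $H'$. Lemmas \ref{positive} and
\ref{bases} now give $E\sim E(\mathbf x)\sim E(\mathbf y)\sim F$, which is (1).

Clearly (1) implies (2). For the converse, recall that $Y_E$ is locally the product of a Cantor set
and an interval. The image of a non-fixed point in $Y_E/\rho_E$ has a neighbourhood of the same
kind. The image of a fixed point is the endpoint of its local component, so it is interior to no
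arc. Thus a homeomorphism $g$ of the quotients matches the images of fixed points. Away from these,
the two preimages of a point correspond to the two directions of the arc through it. So $g$ lifts
there to an equivariant homeomorphism preserving direction. The lift extends continuously to the
fixed points, since the suspensions are compact and the fibres at those points are singletons. This
gives (1).

Finally, $H$ contains the positive vector $(1,-1)$, and $H'$ contains the positive vector $(-1,2)$.
So after one stabilization any marked lattice of even rank has a positive basis $\mathbf x$, and
we take $E=E(\mathbf x)$.
\end{proof}

By Proposition \ref{all}, each time reversal of $Y_E$ has well-defined invariants, and Theorem
\ref{main} classifies the time reversals of $Y_E$ up to conjugacy. When $K_0$ is finite, the
invariants in (5) are simply $q$, $\sigma$ and $\kappa$.

\section{Graphs}\label{graphs}

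We now compare Theorem \ref{main} with Franks' theorem, and work out two families of examples.

\begin{prop}\label{sign}
If $E$ is an irreducible reversible graph and $K_0(E)$ is finite, then $\sigma$ is even and
$$\det(I-A_E)=(-1)^{\sigma/2}\,|K_0(E)|.$$
\end{prop}
\begin{proof}
Let $E$ have $n$ vertices, $f$ of them fixed. The matrix $Q=(I-A_E)J$ has signature $\sigma+f$, so
it has $(n-f-\sigma)/2$ negative eigenvalues. Also $n-f$ is even, and $\det J=(-1)^{(n-f)/2}$.
\end{proof}

\begin{corol}\label{many}
Let $E$ be any irreducible graph, and let $\nu$ be the rank of $K_0(E)$. The signatures of the time
reversals of $Y_E$ are exactly the integers $\sigma\equiv\nu\pmod2$ such that, if $\nu=0$, the sign
of $\det(I-A_E)$ is $(-1)^{\sigma/2}$. In particular, $Y_E$ has infinitely many conjugacy classes
of time reversals.
\end{corol}
\begin{proof}
The conditions are necessary, by Proposition \ref{sign} and because our lattices have even rank.
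Conversely, write $K_0(E)=\bigoplus\Z/n_i\Z$ with $n_i\geq0$. Add copies of $\langle\pm1\rangle$ to
$\bigoplus(\Z,n_ixy,n_ix)$ to reach signature $\sigma$. The rank is then even, so Theorem
\ref{main} provides a reversible graph $F$. By Proposition \ref{sign} and Theorem \ref{franks},
$Y_F$ is flow equivalent to $Y_E$.
\end{proof}

In particular, the extended mapping class group of Boyle and Chuysurichay \cite{BC} is always a
semidirect product of the mapping class group with $\Z/2\Z$.

\subsection{Graphs with trivial $K_0$}

There are two flow equivalence classes here. They are represented by the rose $R_2$ with two
petals, of determinant $-1$, and by its Cuntz splice $R_2^-$, of determinant $1$. Their Leavitt
path algebras are $L_2$ and $L_{2-}$.

\begin{prop}\label{trivial}
Up to conjugacy, the time reversals of $Y_{R_2}$ correspond bijectively to the pairs of integers
$(\sigma,\kappa)$ with $\sigma\equiv2\pmod4$ and $\kappa\equiv\sigma\pmod8$. All of them have fixed
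points. For $Y_{R_2^-}$, those with fixed points correspond to the pairs with
$\sigma\equiv0\pmod4$ and $\kappa\equiv\sigma\pmod8$, and those without correspond to the integers
$\sigma\in8\Z$.
\end{prop}
\begin{proof}
A unimodular marked lattice has $\kappa\equiv\sigma\pmod8$, by van der Blij's lemma
\cite[Chapter II, \S5]{MH}, and $\kappa=0$ if the marking is zero. Every pair with $\sigma$ even and
$\kappa\equiv\sigma\pmod 8$ is attained by a nonempty sum of copies of $\langle\pm1\rangle$ and
$(\Z,\pm xy,3x)$. With zero marking, every $\sigma\in8\Z$ is attained using $H$ and the lattices
$\pm E_8$. Now apply Theorems \ref{main} and \ref{franks} and Proposition \ref{sign}.
\end{proof}

\begin{exem}
The rose $R_2$ has $(\sigma,\kappa)=(-2,-10)$ if both loops are fixed, and $(-2,-2)$ if they are
exchanged. So $\kappa$ cannot be omitted.

The Cuntz splice at a fixed vertex $v$ adds fixed vertices $u_1,u_2$, a fixed loop at each, and
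edges $v\rightleftarrows u_1\rightleftarrows u_2$. The form on the span of $u_1,u_2$ is hyperbolic.
Replacing $v$ by $v-u_2$ identifies its orthogonal complement with the old form. There are two new
fixed vertices, so $\sigma$ decreases by $2$. The iterated splices of $R_2$ therefore give pairwise
non-homeomorphic spaces $Y_E/\rho_E$, although they fall into only two flow equivalence classes.
\end{exem}

\subsection{Free graphs with two vertices}

For $a,c\geq1$ and $b\geq0$, let $E(a,b,c)$ be the free reversible graph with $2a$ edges
$v\to\bar v$, with $2c$ edges $\bar v\to v$, and with $b+1$ loops at each vertex. Then $-Q$ is the
matrix of twice the binary form $ax^2+bxy+cy^2$, and $\det(I-A_E)$ is its discriminant
$\Delta=b^2-4ac$. When $\Delta\neq0$, the quadratic function on $\coker Q$ is
$$q(x,y)=(cx^2-bxy+ay^2)/\Delta.$$

\begin{exem}
The graphs $E(1,1,4)$ and $E(2,1,2)$ both have $K_0=\Z/15\Z$ and $(\sigma,\kappa)=(-2,0)$. The first
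quadratic function takes the value $-1/15$. The second does not, since
$2x^2-xy+2y^2\equiv2(x-y)^2\pmod3$. So the two graphs are inequivalent, and $q$ cannot be omitted.

On the other hand $E(1,1,6)\sim E(2,1,3)$, although their binary forms are not isomorphic. Indeed,
the quadratic functions on $\Z/23\Z$ are $-y^2/23$ and $-2y^2/23$, and $2\equiv5^2\pmod{23}$.
\end{exem}

\section{Determinants and Leavitt path algebras}\label{algebras}

For free graphs $\kappa$ vanishes, and the determinant can be recovered from $K_0$ with its
quadratic function.

\begin{prop}\label{gauss}
Let $E$ be a free irreducible reversible graph with $K_0(E)$ finite. Then
$$\det(I-A_E)=\Big(\sum_{x\in K_0(E)}e^{2\pi iq(x)}\Big)^2.$$
If $|K_0(E)|$ is odd, then $\det(I-A_E)\equiv1\pmod4$.
\end{prop}
\begin{proof}
The form $Q$ is even. By Milgram's formula \cite[Appendix 4]{MH}, the sum equals
$|K_0(E)|^{1/2}e^{2\pi i\sigma/8}$, and Proposition \ref{sign} gives the first statement. An even
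form of odd determinant splits over $\Z_{(2)}$ into binary blocks with even diagonal and odd
off-diagonal entries. Each block has determinant $-1$ modulo $4$. So, with $n=|E^0|$, we get
$\det(I-A_E)=(-1)^{n/2}\det Q\equiv1\pmod4$.
\end{proof}

\begin{corol}
For $n\geq2$, the suspension of the full shift on $n$ symbols has a time reversal without fixed
points if and only if $4$ divides $n$.
\end{corol}
\begin{proof}
Here $K_0=\Z/(n-1)\Z$ and the determinant is $1-n$. For a free graph, $Q$ is alternating modulo $2$
and of even size, so $K_0/2K_0$ has even dimension. Thus $n-1$ must be odd, and Proposition
\ref{gauss} gives $4\mid n$. Conversely, $E(1,1,n/4)$ has the required group and determinant.
\end{proof}

\begin{corol}\label{lpa}
Let $E$ and $F$ be free irreducible reversible graphs with finite $K_0$ groups, and suppose that
$(K_0(E),[1])\cong(K_0(F),[1])$. If these groups have odd order, or if their quadratic functions
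are isomorphic, then $L_K(E)\cong L_K(F)$ for every field $K$.
\end{corol}
\begin{proof}
In either case Proposition \ref{gauss} shows that the determinants agree. Apply Theorem
\ref{franks}(2).
\end{proof}

When $K_0$ is infinite both determinants vanish, and the same conclusion is already in \cite{ALPS}.

Two comments mark the limits of these results. The extra hypothesis in Corollary \ref{lpa} is
needed for its proof: the even forms $\mathrm{diag}(2,2)$ and $\mathrm{diag}(2,-2)$ are realized by
free graphs with the same $K_0$ and opposite determinants. Also, $\sigma$ is an invariant of the
time reversal, and not of the algebra alone. By Proposition \ref{trivial}, every
$\sigma\equiv2\pmod4$ occurs for a graph whose Leavitt path algebra is $L_2$. The Classification
Question for $L_2$ asks precisely whether $\sigma\equiv0\pmod4$ occurs as well.

\begin{thebibliography}{99}

\bibitem{AALP} G. Abrams, P. N. \'Anh, A. Louly, E. Pardo, \emph{The classification question for
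Leavitt path algebras}, J. Algebra 320 (2008); arXiv:0706.3874.

\bibitem{AA} G. Abrams, G. Aranda Pino, \emph{Purely infinite simple Leavitt path algebras},
J. Pure Appl. Algebra 207 (2006).

\bibitem{ALPS} G. Abrams, A. Louly, E. Pardo, C. Smith, \emph{Flow invariants in the classification
of Leavitt path algebras}, J. Algebra 333 (2011).

\bibitem{B} M. Boyle, \emph{Flow equivalence of shifts of finite type via positive
factorizations}, Pacific J. Math. 204 (2002).

\bibitem{BCE} M. Boyle, T. M. Carlsen, S. Eilers, \emph{Flow equivalence and isotopy for
subshifts}, Dyn. Syst. 32 (2017); arXiv:1511.03478.

\bibitem{BC} M. Boyle, S. Chuysurichay, \emph{The mapping class group of a shift of finite type},
J. Mod. Dyn. 13 (2018); arXiv:1704.03916.

\bibitem{BS} M. Boyle, M. C. Sullivan, \emph{Equivariant flow equivalence for shifts of finite
type, by matrix equivalence over group rings}, Proc. London Math. Soc. 91 (2005).

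\bibitem{CN} D. Crowley, J. Nordstr\"om, \emph{The classification of 2-connected 7-manifolds},
Proc. London Math. Soc. 119 (2019).

\bibitem{DM} F. Deloup, G. Massuyeau, \emph{Quadratic functions on torsion groups}, J. Pure Appl.
Algebra 198 (2005); arXiv:math/0301040.

\bibitem{F} J. Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam.
Systems 4 (1984).

\bibitem{KLP} Y.-O. Kim, J. Lee, K. K. Park, \emph{A zeta function for flip systems}, Pacific J.
Math. 209 (2003).

\bibitem{MH} J. Milnor, D. Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem{PS} W. Parry, D. Sullivan, \emph{A topological invariant of flows on 1-dimensional
spaces}, Topology 14 (1975).

\bibitem{R} S. Ryu, \emph{Flip signatures}, Ergodic Theory Dynam. Systems, published online 2022.

\bibitem{W} C. T. C. Wall, \emph{Quadratic forms on finite groups II}, Bull. London Math. Soc. 4
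(1972).

\end{thebibliography}

\end{document}
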